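\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Gc}{\mathcal G}
\newcommand{\scal}[1]{\langle #1\rangle}
\DeclareMathOperator{\rea}{Re}
\DeclareMathOperator{\ima}{Im}

\title[Minimal mass blow-up for the magnetic NLS]
{Classification of minimal mass blow-up for the nonlinear Schr\"odinger equation with a constant magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all blow-up solutions of minimal mass for the three dimensional mass-critical nonlinear Schr\"odinger equation with a constant magnetic field. We first prove that such solutions exist and that, up to symmetries, they form a single one-parameter family. This answers a question of V. D. Dinh and extends the classification theorem of F. Merle to an equation without pseudo-conformal symmetry. The classification remains valid, in dimensions up to three, in the presence of any smooth subquadratic potential. We next show that the three dimensional solutions are global in the opposite time direction, in contrast with the planar case. Finally, we construct global solutions with negative energy, which disproves a blow-up criterion found in the literature.
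\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem for the mass-critical nonlinear Schr\"odinger equation with a constant magnetic field in three dimensions
\begin{equation}\label{mag}
i\partial_tu+(\nabla+iA)^2u=-|u|^{4/3}u,\qquad u|_{t=0}=u_0,\qquad (t,x)\in\R\times\R^3,
\end{equation}
where $A(x)=\frac b2(-x_2,x_1,0)$ generates the field $B=(0,0,b)$, $b\ne0$. In a frame rotating around the field, \eqref{mag} becomes the equation with the partial harmonic confinement $\frac{b^2}4(x_1^2+x_2^2)$. Because this potential is anisotropic, the pseudo-conformal and lens transformations do not reduce \eqref{mag} to the equation without field.

Standing waves in a constant field were constructed by M. J. Esteban and P.-L. Lions \cite{EL}, and the Cauchy problem was solved by T. Cazenave and M. J. Esteban \cite{CE}. Blow-up criteria were given by J. M. Gon\c calves Ribeiro \cite{Ribeiro}, A. Garcia \cite{Garcia}, and T. F. Kieffer and M. Loss \cite{KL}. V. D. Dinh \cite{Dinh} identified the threshold mass for blow-up and asked whether a solution with exactly this mass can blow up \cite[Remark 1.2]{Dinh}. Without field, a theorem of F. Merle \cite{Merle93} says much more: the blow-up solutions of threshold mass are precisely the pseudo-conformal images of the soliton.

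This paper has three aims.
\begin{itemize}[leftmargin=7mm]
\item We construct and classify the minimal mass blow-up solutions of \eqref{mag} in the whole energy space.
\item We extend the classification to external potentials, and show that a direction without confinement prevents blow-up in both time directions.
\item We show that, for large mass, negative energy does not force blow-up.
\end{itemize}

\subsection{Minimal mass blow-up}
We write $D=\nabla+iA$ and denote the $L^2$ norm by $\|\cdot\|$. In dimension $d$ we put $\alpha=4/d$ and
\[
H^1_A=\{f\in L^2: Df\in L^2\},\qquad \Sigma=\{f\in H^1:|x|f\in L^2\},
\]
\[
M(f)=\|f\|^2,\qquad E(f)=\frac12\|Df\|^2-\frac1{\alpha+2}\|f\|_{L^{\alpha+2}}^{\alpha+2}.
\]
Let $Q\in H^1$ be the unique positive radial solution of $-\Delta Q+Q=Q^{\alpha+1}$ (see \cite{Kwong}). We start from the following result.

\begin{proposition}[\cite{CE,Dinh}]\label{prop-known}
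For $u_0\in H^1_A(\R^3)$, \eqref{mag} has a unique maximal solution $u\in C((T_*,T^*),H^1_A)$. It conserves $M$ and $E$, and $\|Du(t)\|\to\infty$ at a finite endpoint. The solution is global if $M(u_0)<M(Q)$, while there are blow-up solutions of every mass larger than $M(Q)$.
\end{proposition}

Besides time translations and phase rotations, \eqref{mag} has a six-parameter family of symmetries. If $Y(t)$ solves the Lorentz equation $\ddot Y=2B\times\dot Y$, then
\begin{equation}\label{galilei}
(\Gc_Yu)(t,x)=\exp\Big(i\big(\tfrac12\dot Y-A(Y)\big)\cdot x-\tfrac i4Y\cdot\dot Y\Big)\,u(t,x-Y(t))
\end{equation}
is a solution whenever $u$ is. Constant $Y$ gives the magnetic translations. Our main result for \eqref{mag} is the following.

\begin{theorem}\label{theo-mag}
\begin{itemize}[leftmargin=7mm]
\item[(1)] For every $\mu>0$, there is a solution $S_\mu\in C((-\infty,0),\Sigma)$ of the equation in \eqref{mag} with $M(S_\mu)=M(Q)$ and $E(S_\mu)=\frac{\mu^2}8\|xQ\|^2$ such that, as $t\nearrow0$,
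\[
\Big\|S_\mu(t)-\frac{e^{i/(\mu^2|t|)}}{(\mu|t|)^{3/2}}Q\Big(\frac{\cdot}{\mu|t|}\Big)\Big\|=O(|t|),\qquad
|t|\,\|DS_\mu(t)\|\to\frac{\|\nabla Q\|}{\mu}.
\]
\item[(2)] Let $u_0\in H^1_A(\R^3)$ satisfy $M(u_0)=M(Q)$ and $T^*<\infty$. Then
\[
u=e^{i\gamma}\,\Gc_Y\big[S_\mu(\cdot-T^*)\big]
\]
for a unique choice of $\mu>0$, of $\gamma\in\R/2\pi\Z$, and of a solution $Y$ of the Lorentz equation. In particular, $T_*=-\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
The map $u\mapsto\overline u(-t,x_1,-x_2,x_3)$ preserves the equation. Hence, at the mass $M(Q)$, every solution is either global in both time directions or equal to some $S_\mu$ up to symmetries. We do not describe $S_\mu$ as $t\to-\infty$, and we do not know whether the global solutions of this mass are bounded in $H^1_A$.
\end{remark}

\subsection{External potentials}
Theorem \ref{theo-mag} is deduced from two results on the equation
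\begin{equation}\label{gen}
i\partial_tu+D^2u-Vu=-|u|^{4/d}u,\qquad x\in\R^d,\quad d\in\{1,2,3\}.
\end{equation}
Now $b\in\R$ may vanish, $A=\frac b2(-x_2,x_1)$ if $d=2$, and $b=0$, $A=0$ if $d=1$. We assume only that
\begin{equation}\label{hyp-V}
V\in C^\infty(\R^d,\R),\qquad \partial^\beta V\in L^\infty\quad\text{for all }|\beta|\ge2.
\end{equation}
This covers anisotropic traps, with or without rotation.

We call $u$ a \emph{minimal blow-up solution} with blow-up time $T\in\R$ if, for some $t_0<T$, $u\in C([t_0,T),H^1_A)$ solves \eqref{gen} in the sense of distributions and
\begin{equation}\label{def-min}
M(u(t))\equiv M(Q),\qquad \sup_{[t_0,T)}E(u(t))<\infty,\qquad \sup_{[t_0,T)}\|Du(t)\|=\infty .
\end{equation}
Solutions that agree near $T$ are identified. The bound on $E$ holds if $V$ is bounded below and the total energy $E+\frac12\int V|u|^2$ is finite and conserved. For solutions with values in $\Sigma$ it is automatic, as shown in Section \ref{S2}.

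For $p=(T,x_0,\xi,\mu,\gamma)\in\R\times\R^d\times\R^d\times(0,\infty)\times\R/2\pi\Z$ and $\tau=T-t>0$, we set
\[
Q_p(t,x)=\frac{e^{i\gamma+i/(\mu^2\tau)}}{(\mu\tau)^{d/2}}\,Q\Big(\frac{x-x_0+\tau\xi}{\mu\tau}\Big).
\]
Up to $O(\tau)$ in $L^2$, these are the explicit blow-up solutions of the free equation.

\begin{theorem}\label{theo-class}
Let $d\le3$ and assume \eqref{hyp-V}.
\begin{itemize}[leftmargin=7mm]
\item[(1)] For every $p$, there is a minimal blow-up solution $u_p$, continuous with values in $\Sigma$, such that $\|u_p(t)-Q_p(t)\|=O(\tau)$ and $\tau\|Du_p(t)\|\to\|\nabla Q\|/\mu$ as $t\nearrow T$.
\item[(2)] Every minimal blow-up solution is equal to $u_p$ for exactly one $p$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{theo-oneside}
Assume in addition that $V$ does not depend on $x_d$, and that $d=3$ or $b=0$. Then every $u_p$ extends to a solution in $C((-\infty,T),\Sigma)$.
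\end{theorem}

\begin{remark}
Some condition is needed in Theorem \ref{theo-oneside}. If $d=2$, $V=0$ and $b\neq 0$, then $u_p$ is explicit, has scale $\mu\sin(|b|\tau)/|b|$, and also blows up at $T-\pi/|b|$.
\end{remark}

\begin{remark}
When an explicit transformation to the free equation exists, the classification follows from \cite{Merle93}. This is the case for isotropic harmonic potentials \cite{Carles02}, possibly with rotation \cite{BHHZ}, and for linear potentials \cite{CN}. For other potentials, minimal blow-up solutions were constructed by V. Banica, R. Carles, and T. Duyckaerts \cite{BCD} and by N. Matsui \cite{Matsui1,Matsui2}, who also allows growing potentials. The existence of $S_\mu$ near its blow-up time is thus within the reach of earlier methods. What is new is the classification, together with Theorem \ref{theo-oneside}. To our knowledge, uniqueness for general lower order perturbations was known only among solutions with a prescribed rate of convergence to the profile \cite{SZ}. The closest unconditional result is that of P. Rapha\"el and J. Szeftel \cite{RS} for an inhomogeneous nonlinearity in the plane.
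\end{remark}

\begin{remark}
The proof needs no refined blow-up profile. By an inequality of V. Banica \cite{Banica}, at the mass $M(Q)$ the density moves at a speed controlled by the square root of the energy. In self-similar variables $(s,y)$ this speed is $O(s^{-3})$, so the density converges. We define the scale by an ODE that removes the trace of the Hessian of the potential. This improves the convergence to $Q$ from $s^{-2}$, which is borderline for uniqueness, to $s^{-3}$.

The construction by compactness goes back to \cite{Merle90}. Integrating the generalized kernel from infinity is an idea of \cite{BW}, and an energy estimate for the difference of two solutions is also used in \cite{RS}. The proof of Theorem \ref{theo-oneside} adapts the two-time unique continuation argument of C. E. Kenig, G. Ponce, and L. Vega \cite{KPV}.
\end{remark}

\subsection{Negative energy}
A criterion attributed to \cite{Ribeiro,Garcia} (see \cite[Section 2.2]{KL} and \cite[Proposition 1.2]{Dinh}) asserts that data in $\Sigma$ with $E(u_0)<0$ blow up. In this form it is false.

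\begin{proposition}\label{prop-neg}
There are $c>0$ and data $u_0\in C_0^\infty(\R^3)$ of arbitrarily large mass such that $E(u_0)\le-c|b|M(u_0)^2$ and the solution of \eqref{mag} is global and bounded in $H^1_A$.
\end{proposition}

These solutions are thin rotating rings, held open by the Lorentz force. The criterion of \cite{KL}, which involves the angular momentum, is not affected.

Section \ref{S2} collects known tools and introduces the self-similar variables. Section \ref{S3} constructs solutions in these variables and finds their asymptotics. Theorem \ref{theo-class} is proved in Section \ref{S4}, Theorems \ref{theo-oneside} and \ref{theo-mag} in Section \ref{S5}, and Proposition \ref{prop-neg} in Section \ref{S6}.

\section{Preliminaries}\label{S2}

We write $N(z)=|z|^\alpha z$ and $\scal{f,g}=\rea\int f\overline g$. For a real vector field $Z$, let
\[
\Ec_Z(f)=\frac12\|(\nabla+iZ)f\|^2-\frac1{\alpha+2}\|f\|^{\alpha+2}_{L^{\alpha+2}},
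\]
so that $E=\Ec_A$. We denote by $E^0$ the energy with $Z=0$. Recall that $Q$ is smooth, that it decays exponentially with its derivatives, and that $|\nabla Q|\lesssim Q$.

\begin{lemma}[\cite{W83,W86,HK}]\label{lem-var}
If $f\in H^1$ and $M(f)=M(Q)$, then $E^0(f)\ge0$. If $M(f_n)=M(Q)$ and $E^0(f_n)=o(\|\nabla f_n\|^2)$, then, with $\nu_n=\|\nabla Q\|/\|\nabla f_n\|$, there are $a_n\in\R^d$ and $\gamma_n\in\R$ such that $e^{-i\gamma_n}\nu_n^{d/2}f_n(\nu_n\cdot+a_n)\to Q$ in $H^1$.
\end{lemma}

Let $L_+=-\Delta+1-(\alpha+1)Q^\alpha$, $L_-=-\Delta+1-Q^\alpha$, and $\Lambda=\frac d2+y\cdot\nabla$. We set
\[
\Lc f=-\Delta f+f-N'(Q)f=L_+\rea f+iL_-\ima f,\qquad \Bc(f)=\scal{\Lc f,f}.
\]

\begin{lemma}[\cite{W85,Kwong}]\label{lem-coer}
We have $\scal{\Lambda Q,Q}=0$ and
\[
L_-Q=0,\quad L_-(yQ)=-2\nabla Q,\quad L_-(|y|^2Q)=-4\Lambda Q,\quad L_+\nabla Q=0,\quad L_+\Lambda Q=-2Q.
\]
For all $f\in H^1$ with $\scal{\ima f,Q}=0$,
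\[
\|f\|_{H^1}^2\lesssim|\Bc(f)|+\scal{f,Q}^2+|\scal{f,yQ}|^2+\scal{f,|y|^2Q}^2 .
\]
\end{lemma}

The next lemma is a magnetic version of the inequality in \cite{Banica}.

\begin{lemma}\label{lem-banica}
Let $f\in H^1_A$ with $M(f)=M(Q)$. Then $E(f)\ge E^0(|f|)\ge0$ and, for every real vector field $Z$ with $Zf\in L^2$,
\[
\Big|\int Z\cdot\ima(\overline fDf)\Big|\le\sqrt{2E(f)}\,\|Zf\|.
\]
If $f\in H^1$ and $M(f)=M(Q)$, then also
\begin{equation}\label{triangle}
\Big|\sqrt{2\Ec_Z(f)}-\|Zf\|\Big|\le\sqrt{2E^0(f)}.
\end{equation}
\end{lemma}

\begin{proof}
Where $f\ne0$, we have $|Df|^2=|\nabla|f||^2+|\ima(\overline fDf)|^2/|f|^2$. The integral of the last term is therefore at most $2E(f)-2E^0(|f|)\le2E(f)$, and the Cauchy--Schwarz inequality gives the first estimate. For \eqref{triangle}, apply it with $A=0$ in the identity $2\Ec_Z(f)=2E^0(f)+2\int Z\cdot\ima(\overline f\nabla f)+\|Zf\|^2$.
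\end{proof}

Let $R_\theta$ be the rotation of angle $\theta$ in the $(x_1,x_2)$-plane. A function $u$ solves \eqref{gen} if and only if $v(t,x)=u(t,R_{bt}x)$ solves
\begin{equation}\label{eq-v}
i\partial_tv+\Delta v-Wv=-N(v)
\end{equation}
with $W(t,x)=V(R_{bt}x)+|A(x)|^2$. We use the standard theory of this equation.

\begin{lemma}[\cite{Fujiwara,Carles11,Cazenave}]\label{lem-local}
Let $W$ be smooth and real. Assume that $\partial_x^\beta W$ is bounded for each $|\beta|\ge2$, that $W$ is bounded for $|x|\le1$, and that $|\partial_tW|\lesssim1+|x|^2$ locally in time. Then $i\partial_t+\Delta-W$ has a unitary propagator, which satisfies the Strichartz estimates uniformly on intervals of length at most one. Equation \eqref{eq-v} is locally well-posed in $\Sigma$. Solutions are unique in $L^\infty_{\rm loc}(\Sigma)$, belong to $L^{2\alpha}_{\rm loc}(W^{1,4})$, conserve the mass, and continue as long as $\|\nabla v\|$ is bounded. For $|\nabla\theta|\lesssim1+|x|$, they satisfy
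\begin{align}
\frac d{dt}\int\theta|v|^2&=2\int\nabla\theta\cdot\ima(\overline v\nabla v),&
\frac d{dt}E^0(v)&=-\int\nabla W\cdot\ima(\overline v\nabla v),\label{id-1}\\
\frac{d^2}{dt^2}\int x|v|^2&=-2\int\nabla W|v|^2,&
\frac{d^2}{dt^2}\int|x|^2|v|^2&=16E^0(v)-4\int x\cdot\nabla W|v|^2.\label{id-2}
\end{align}
\end{lemma}

Suppose that $M(v)=M(Q)$, and put $e(t)=\sqrt{2E^0(v(t))}$. By \eqref{id-1} and Lemma \ref{lem-banica}, we have, in integrated form,
\begin{equation}\label{speed}
|e'|\le\|v\nabla W\|,\qquad
\Big|\frac d{dt}\|\theta v\|\Big|\le2e\|\nabla\theta\|_{L^\infty},\qquad
\Big|\frac d{dt}\int\theta|v|^2\Big|\le2e\|v\nabla\theta\|.
\end{equation}
By Gronwall's lemma, $e$ and $\|xv\|$ are bounded on bounded time intervals, and so is $E(u)$ by \eqref{triangle}. Thus every solution in $\Sigma$ of mass $M(Q)$ that blows up at a finite forward time satisfies \eqref{def-min}.

We now introduce the self-similar variables. A \emph{frame} is determined by $T\in\R$, $X_0,X_1\in\R^d$, and $\mu>0$ through the system
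\begin{equation}\label{ode}
\ddot X=-2\nabla W(t,X),\qquad \ddot\lambda=-\frac2d\Delta W(t,X)\lambda,\qquad \dot\Theta=\frac14|\dot X|^2-W(t,X),
\end{equation}
with $(X,\dot X,\lambda,\dot\lambda,\Theta)(T)=(X_0,X_1,0,-\mu,0)$. Then $\lambda=\mu\tau+O(\tau^3)$, where $\tau=T-t$. Hence $\lambda^{-2}$ has a unique primitive $s(t)$ such that $s=(\mu^2\tau)^{-1}+O(\tau)$, and $\lambda\simeq s^{-1}$. With $z=x-X(t)$ and $y=z/\lambda(t)$, we write
\begin{equation}\label{frame}
v(t,x)=\lambda^{-d/2}e^{i\phi(t,x)}w(s,y),\qquad \phi=\frac{\dot\lambda}{4\lambda}|z|^2+\frac12\dot X\cdot z+\Theta .
\end{equation}

\begin{lemma}\label{lem-frame}
The function $v$ solves \eqref{eq-v} for small $\tau>0$ if and only if, for large $s$,
\begin{equation}\label{eq-w}
i\partial_sw+\Delta w-\Wc w=-N(w),
\end{equation}
where $\Wc$ satisfies the assumptions of Lemma \ref{lem-local} and
\begin{equation}\label{hyp-W}
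\Wc(s,0)=0,\quad\nabla\Wc(s,0)=0,\quad\Delta\Wc(s,0)=0,\quad|\partial_y^\beta\Wc|\lesssim s^{-2-|\beta|}\quad(|\beta|\ge2).
\end{equation}
\end{lemma}

\begin{proof}
For arbitrary $X,\lambda,\Theta$, the substitution \eqref{frame} gives \eqref{eq-w} with
\begin{equation}\label{pot}
\lambda^{-2}\Wc=W+\partial_t\phi+|\nabla\phi|^2=W(t,X+z)+\frac{\ddot\lambda}{4\lambda}|z|^2+\frac12\ddot X\cdot z-\frac14|\dot X|^2+\dot\Theta .
\end{equation}
By \eqref{ode}, the right-hand side equals $W(t,X+z)-W(t,X)-z\cdot\nabla W(t,X)-\frac1{2d}\Delta W(t,X)|z|^2$. The claims follow from $z=\lambda y$ and $\lambda\simeq s^{-1}$.
\end{proof}

For $V=0$ we have $W=|A|^2$. Then \eqref{pot} with $\lambda\equiv1$, $\ddot X=-2\nabla W(X)$, and $\Theta=\frac14X\cdot\dot X$ gives $\Wc=W$. In terms of $u$ and $Y=R_{bt}X$, this is the symmetry \eqref{galilei}.

The pair $(2\alpha,4)$ is Strichartz admissible, and $W^{1,4}\subset L^\infty$ since $d\le3$. Suppose that $i\partial_sf+\Delta f-\Wc f=G$ on an interval $J\subset[s,s+1]$. Applying the Strichartz estimates to $f$ and $\nabla f$, and using $|\nabla\Wc|\lesssim s^{-4}|y|$, we obtain
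\begin{equation}\label{stri}
\|f\|_{L^{2\alpha}(J,L^\infty)}\lesssim\|f\|_{L^\infty(J,H^1)}+\|G\|_{L^1(J,H^1)}+s^{-4}\|yf\|_{L^\infty(J,L^2)}.
\end{equation}

\section{Existence and asymptotics in self-similar variables}\label{S3}

In this section the frame is fixed and $e(s)=\sqrt{2E^0(w(s))}$. Implicit constants may depend on the frame and on the solutions, but not on $s$.

\begin{lemma}\label{lem-limit}
Let $w\in C([s_0,\infty),\Sigma)$ solve \eqref{eq-w} with
\begin{equation}\label{basic}
M(w)=M(Q),\qquad\sup_s\|yw(s)\|<\infty,\qquad \lim_{s\to\infty}e(s)=0.
\end{equation}
Then $e(s)\lesssim s^{-3}$, and there is a measure $m$ such that, for locally Lipschitz $\theta$,
\begin{equation}\label{conv}
\Big|\|\theta w(s)\|-\|\theta\|_{L^2(m)}\Big|\lesssim s^{-2}\|\nabla\theta\|_{L^\infty},\qquad
\Big|\int\theta|w(s)|^2-\int\theta\,dm\Big|\lesssim s^{-2}\Big\|\frac{\nabla\theta}{1+|y|}\Big\|_{L^\infty},
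\end{equation}
whenever the right-hand side is finite. If $\int y|w(s)|^2dy\to0$, then $m=\nu^{-d}Q^2(y/\nu)\,dy$ for some $\nu>0$.
\end{lemma}

\begin{proof}
By \eqref{speed} and \eqref{hyp-W},
\begin{equation}\label{e-int}
e(s)\lesssim\int_s^\infty\sigma^{-4}\|yw(\sigma)\|\,d\sigma\lesssim s^{-3}.
\end{equation}
The uncertainty principle gives $\|\nabla w(s)\|\gtrsim1$, so Lemma \ref{lem-var} applies to $w(s_n)$ for $s_n\to\infty$. The parameters $\nu_n$ and $a_n$ are bounded because the variance is bounded. Along a subsequence, $|w(s_n)|^2$ thus converges weakly to a measure $m$ of the form $M(Q)\delta_a$ or $\nu^{-d}Q^2((y-a)/\nu)\,dy$. Integrating \eqref{speed} from $s$ to $s_n$ gives \eqref{conv} for bounded $\theta$. The general case follows by truncating the values of $\theta$.

If $\int y|w|^2\to0$, then $a=0$. Suppose that $m=M(Q)\delta_0$. Then $\|yw(s)\|\to0$ by \eqref{conv}, and \eqref{speed} and \eqref{e-int} give
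\[
\sup_{\sigma\ge s}\|yw(\sigma)\|\le2\int_s^\infty e\lesssim s^{-2}\sup_{\sigma\ge s}\|yw(\sigma)\|.
\]
Hence $w(s)=0$ for large $s$, which is absurd.
\end{proof}

We say that a solution of \eqref{eq-w} is \emph{admissible} if it satisfies \eqref{basic} and $m=Q^2dy$.

\begin{proposition}\label{prop-exis}
In every frame, there is an admissible solution.
\end{proposition}

\begin{proof}
Let $w_n$ solve \eqref{eq-w} with $w_n(n)=Q$, and let $e_n=\sqrt{2E^0(w_n)}$. In this proof the constants do not depend on $n$. As $E^0(Q)=0$, \eqref{speed} gives, as long as $w_n$ exists on $[s,n]$,
\[
e_n(s)\le C\int_s^n\sigma^{-4}\|yw_n\|\,d\sigma,\qquad\|yw_n(s)\|\le\|yQ\|+2\int_s^ne_n\,d\sigma.
\]
For $s\ge s_0$, with $s_0$ large and independent of $n$, it follows that
\begin{equation}\label{unif}
\|yw_n(s)\|\le2\|yQ\|,\qquad e_n(s)\le Cs^{-3},\qquad\big|\|\theta w_n(s)\|-\|\theta Q\|\big|\le Cs^{-2}\|\nabla\theta\|_{L^\infty}.
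\end{equation}
Let $\theta_a=\min(|y-a|,1)$. Since $\inf_a\|\theta_aQ\|>0$, increasing $s_0$ we get $\inf_a\|\theta_aw_n(s)\|\ge c>0$. By Lemma \ref{lem-var}, functions with mass $M(Q)$, bounded energy, and this lower bound form a bounded set of $H^1$; otherwise they would concentrate at points $a_n$. Thus $w_n$ exists on $[s_0,n]$ and is uniformly bounded in $\Sigma$. Moreover, $\partial_sw_n$ is uniformly bounded in the dual of $\Sigma$.

The embedding $\Sigma\subset L^2\cap L^{\alpha+2}$ is compact. By Ascoli's theorem, a subsequence converges in $L^2\cap L^{\alpha+2}$, locally uniformly in $s$, to a solution $w\in L^\infty([s_0,\infty),\Sigma)$. By Lemma \ref{lem-local}, $w$ is continuous with values in $\Sigma$. It has mass $M(Q)$, and it satisfies \eqref{unif} for bounded Lipschitz $\theta$, by lower semicontinuity for the first two bounds. Hence $w$ is admissible.
\end{proof}

We need the following estimate on the nonlinearity.

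\begin{lemma}\label{lem-nonl}
Let $\eta,\tilde\eta\in H^1\cap L^\infty$, $\zeta=\eta-\tilde\eta$, and $h=\|\eta\|_{L^\infty}+\|\tilde\eta\|_{L^\infty}$. Then
$\mathcal R=N(Q+\eta)-N(Q+\tilde\eta)-N'(Q)\zeta$ satisfies $|\mathcal R|\lesssim(h+h^\alpha)|\zeta|$ and
\[
\|\mathcal R\|_{H^1}\lesssim(h+h^\alpha)\|\zeta\|_{H^1}+(1+h^{\alpha-1})\big(\|\nabla\eta\|+\|\nabla\tilde\eta\|\big)\|\zeta\|_{L^\infty}.
\]
\end{lemma}

\begin{proof}
Since $\alpha>1$, the map $N$ is $C^2$ on $\R^2$. It is smooth away from $0$ and homogeneous of degree $\alpha+1$. For complex $k$ we have $|N''(Q+k)|\lesssim1+|k|^{\alpha-1}$ and
\[
|N'(Q+k)-N'(Q)|+Q\,|N''(Q+k)-N''(Q)|\lesssim|k|+|k|^\alpha .
\]
Indeed, the second term is $O(Q^{\alpha-1}|k|)$ if $|k|\le Q/2$, and $O(|k|^\alpha)$ otherwise. Now write
\[
\mathcal R=\int_0^1\big(N'(Q+\tilde\eta+\sigma\zeta)-N'(Q)\big)\zeta\,d\sigma,
\]
differentiate, and use $|\nabla Q|\lesssim Q$.
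\end{proof}

\begin{proposition}\label{prop-asym}
Let $w$ be admissible. For large $s$, we can write $w=e^{i\vartheta(s)}(Q+\eta)$, where $\vartheta\in C^1$, $\scal{\ima\eta,Q}=0$, and
\begin{equation}\label{asym}
\|\eta(s)\|_{H^1}+\|\eta\|_{L^{2\alpha}([s,s+1],L^\infty)}+|\vartheta'(s)-1|\lesssim s^{-3},\qquad\|y\eta(s)\|\lesssim s^{-2}.
\end{equation}
\end{proposition}

\begin{proof}
We proceed in four steps.

{\bf Step 1. Convergence.} Apply Lemma \ref{lem-var} along any sequence $s_n\to\infty$. Since $|w(s_n)|^2\rightharpoonup Q^2$, we have $\nu_n\to1$ and $a_n\to0$. Hence $\inf_\gamma\|w(s)-e^{i\gamma}Q\|_{H^1}\to0$. For large $s$, let $\vartheta(s)$ be a $C^1$ argument of $\int w(s)Q$. Then $\scal{\ima\eta,Q}=0$ and $\eta\to0$ in $H^1$.

{\bf Step 2. Moments.} By \eqref{hyp-W}, $\nabla\Wc(s,y)=H(s)y+O(s^{-5}|y|^2)$, where the matrix $H(s)$ has trace zero. As $Q$ is radial,
\[
\Big|\int\nabla\Wc\,Q^2\Big|+\Big|\int y\cdot\nabla\Wc\,Q^2\Big|\lesssim s^{-5}.
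\]
By \eqref{conv}, replacing $Q^2$ with $|w(s)|^2$ changes these integrals by $O(s^{-6})$. Also $E^0(w)\lesssim s^{-6}$. Thus \eqref{id-2} shows that the second derivatives of $\int y|w|^2$ and $\int|y|^2|w|^2$ are $O(s^{-5})$. Their first derivatives tend to zero by \eqref{speed}, and their limits are given by \eqref{conv}. Integrating twice from infinity, we get
\begin{equation}\label{mom}
\Big|\int y|w|^2\Big|+\Big|\int|y|^2(|w|^2-Q^2)\Big|\lesssim s^{-3}.
\end{equation}

{\bf Step 3. Estimate in $\Sigma$.} For $r\ge1$, \eqref{conv} with $\theta=(|y|-r)_+$ gives
\[
\|y\eta\|\le r\|\eta\|+\|\theta w\|+\|\theta Q\|\lesssim r\|\eta\|+r^{-3}+s^{-2}.
\]
Choosing $r=\|\eta\|^{-1/4}$ when $\eta\neq0$, we find
\begin{equation}\label{tail}
\|y\eta\|\lesssim\|\eta\|^{3/4}+s^{-2}.
\end{equation}
We have $|w|^2-Q^2=2Q\rea\eta+|\eta|^2$. The equality of the masses, \eqref{mom}, and \eqref{tail} therefore imply
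\[
|\scal{\eta,Q}|+|\scal{\eta,yQ}|+|\scal{\eta,|y|^2Q}|\lesssim s^{-3}+\|\eta\|^{3/2}.
\]
Since $Q$ is a critical point of $E^0+\frac12M$ and $E^0(Q)=0$, Taylor's formula gives $e^2=\Bc(\eta)+O(\|\eta\|_{H^1}^3)$. Lemma \ref{lem-coer} now yields $\|\eta\|_{H^1}^2\lesssim s^{-6}+\|\eta\|^3_{H^1}$. Hence $\|\eta\|_{H^1}\lesssim s^{-3}$, and $\|y\eta\|\lesssim s^{-2}$ by \eqref{tail}.

{\bf Step 4. Phase and Strichartz norm.} The function $g=Q+\eta$ solves
\begin{equation}\label{eq-g}
i\partial_sg+\Delta g-\vartheta'g+N(g)=\Wc g.
\end{equation}
Pairing with $Q$ and using $\scal{\ima g,Q}=0$, we obtain
\begin{equation}\label{phase}
\vartheta'=\frac{\scal{g,\Delta Q}+\scal{N(g),Q}-\scal{\Wc g,Q}}{\scal{g,Q}}.
\end{equation}
The right-hand side is Lipschitz in $g$ near $Q$ in $H^1$, uniformly in $s$, and equals $1+O(s^{-4})$ at $g=Q$. Thus $|\vartheta'-1|\lesssim s^{-3}$. Next,
\[
i\partial_s\eta+\Delta\eta-\Wc\eta=\vartheta'\eta+(\vartheta'-1)Q+\Wc Q-\big(N(Q+\eta)-N(Q)\big).
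\]
By Lemma \ref{lem-nonl} with $\tilde\eta=0$, the right-hand side is $O\big(s^{-3}(1+\|\eta\|_{L^\infty}^\alpha)\big)$ in $H^1$. By \eqref{stri}, the continuous function $k(\sigma)=\|\eta\|_{L^{2\alpha}([s,\sigma],L^\infty)}$ satisfies $k\le Cs^{-3}(1+k^\alpha)$ on $[s,s+1]$. As $k(s)=0$, we conclude that $k(s+1)\le2Cs^{-3}$ for large $s$.
\end{proof}

\section{Uniqueness and classification}\label{S4}

\begin{proposition}\label{prop-uniq}
Two admissible solutions in the same frame differ by a constant phase factor.
\end{proposition}

\begin{proof}
Write the solutions as $e^{i\vartheta}(Q+\eta)$ and $e^{i\tilde\vartheta}(Q+\tilde\eta)$, as in Proposition \ref{prop-asym}. Put $\zeta=\eta-\tilde\eta$ and $\omega=\vartheta'-\tilde\vartheta'$, and let $h(s)$ and $\mathcal R$ be as in Lemma \ref{lem-nonl}. By \eqref{phase}, $|\omega|\lesssim\|\zeta\|_{H^1}$. By \eqref{eq-g},
\begin{equation}\label{eq-zeta}
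i\partial_s\zeta=\Lc\zeta+\Wc\zeta+\omega Q+F,\qquad F=(\vartheta'-1)\zeta+\omega\tilde\eta-\mathcal R.
\end{equation}
Fix a large $s_1$ and set
\[
K=\sup_{s\ge s_1}s^2\|\zeta(s)\|_{H^1},
\]
which is finite by \eqref{asym}. Below, $s\ge s_1$ and the constants do not depend on $s_1$. The identities for $\zeta$, $\nabla\zeta$, and $y\zeta$ used below are justified because each of these functions solves the linear equation $i\partial_sf+\Delta f-\Wc f=G$ with $G\in L^1_{\rm loc}(L^2)$.

{\bf Step 1. The weighted norm.} The real multiples of $\zeta$ in \eqref{eq-zeta} do not contribute to the derivative of $\|y\zeta\|$. Using the decay of $Q$, \eqref{asym}, and Lemma \ref{lem-nonl}, we get
\[
\Big|\frac d{ds}\|y\zeta\|\Big|\lesssim\|\zeta\|_{H^1}+(h+h^\alpha)\|y\zeta\|.
\]
By \eqref{asym}, $h+h^\alpha$ is integrable at infinity and $\|y\zeta\|\to0$. Gronwall's lemma gives
\begin{equation}\label{y-zeta}
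\|y\zeta(s)\|\lesssim s^{-1}K.
\end{equation}

{\bf Step 2. The source term.} Let $J=[s,s+1]$. Lemma \ref{lem-nonl}, \eqref{asym}, and H\"older's inequality in time give
\[
\|F\|_{L^1(J,H^1)}\lesssim s^{-3}\big(s^{-2}K+\|\zeta\|_{L^{2\alpha}(J,L^\infty)}\big).
\]
On the other hand, \eqref{stri}, \eqref{eq-zeta}, and \eqref{y-zeta} give $\|\zeta\|_{L^{2\alpha}(J,L^\infty)}\lesssim s^{-2}K+\|F\|_{L^1(J,H^1)}$. For $s_1$ large, it follows that
\begin{equation}\label{F-est}
\|F\|_{L^1([s,s+1],H^1)}\lesssim s^{-5}K.
\end{equation}

{\bf Step 3. The generalized kernel.} The two solutions have the same mass, so $2\scal{\zeta,Q}=-\scal{\zeta,\eta+\tilde\eta}$ and
\begin{equation}\label{mass-mode}
|\scal{\zeta,Q}|\lesssim s^{-5}K.
\end{equation}
Let $r=\|F\|+s^{-4}\|\zeta\|$. By \eqref{F-est}, $\int_s^\infty r\lesssim s^{-4}K$. From \eqref{eq-zeta} and Lemma \ref{lem-coer}, we have
\begin{align*}
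\frac d{ds}\scal{\ima\zeta,\Lambda Q}&=2\scal{\zeta,Q}+O(r),&
\frac d{ds}\scal{\zeta,|y|^2Q}&=-4\scal{\ima\zeta,\Lambda Q}+O(r),\\
\frac d{ds}\scal{\ima\zeta,\nabla Q}&=O(r),&
\frac d{ds}\scal{\zeta,yQ}&=-2\scal{\ima\zeta,\nabla Q}+O(r).
\end{align*}
The term $\omega Q$ does not appear, because it is real and orthogonal to $\Lambda Q$ and $\nabla Q$. All four quantities vanish at infinity. Integrating, we find that those in the left column are $O(s^{-4}K)$, and then
\begin{equation}\label{sec-mode}
|\scal{\zeta,|y|^2Q}|+|\scal{\zeta,yQ}|\lesssim s^{-3}K.
\end{equation}

{\bf Step 4. The linearized energy.} We have $\scal{\Lc\zeta,iQ}=\scal{\ima\zeta,L_-Q}=0$. Therefore
\[
\frac12\frac d{ds}\Bc(\zeta)=-\scal{\nabla\zeta,i\zeta\nabla\Wc}+\scal{N'(Q)\zeta,i\Wc\zeta}-\scal{\Lc\zeta,iF}.
\]
The right-hand side is bounded by a constant times
\[
s^{-4}\|\nabla\zeta\|\,\|y\zeta\|+s^{-4}\|\zeta\|^2+\|\zeta\|_{H^1}\|F\|_{H^1}.
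\]
Since $\Bc(\zeta(s))\to0$, \eqref{y-zeta} and \eqref{F-est} give $|\Bc(\zeta(s))|\lesssim s^{-6}K^2$.

As $\scal{\ima\zeta,Q}=0$, Lemma \ref{lem-coer}, \eqref{mass-mode}, and \eqref{sec-mode} now yield $\|\zeta(s)\|_{H^1}\lesssim s^{-3}K$. Hence $K\lesssim s_1^{-1}K$, and $K=0$ when $s_1$ is large. Then $\zeta=0$ and $\omega=0$ for $s\ge s_1$, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-class}]
The proof has four steps.

{\bf Step 1. Construction.} Given $p$, there is a unique pair $(X_0,X_1)$ for which $Y=R_{bt}X$ satisfies $Y(T)=x_0$ and $\dot Y(T)=\xi$. Let $w$ be an admissible solution in the frame $(T,X_0,X_1,\mu)$. By \eqref{asym}, $\vartheta(s)-s$ converges with error $O(s^{-2})$. After multiplying $w$ by a constant phase, we thus have $\|w(s)-e^{i(s+\gamma)}Q\|\lesssim s^{-2}$. Define $v$ by \eqref{frame} and put $u_p(t,x)=v(t,R_{-bt}x)$. We have
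\[
|\phi|\lesssim\tau(1+|y|^2),\qquad Y=x_0-\tau\xi+O(\tau^2),\qquad\lambda=\mu\tau+O(\tau^3),\qquad s=(\mu^2\tau)^{-1}+O(\tau).
\]
As $Q$ is radial, this gives $\|u_p-Q_p\|=O(\tau)$. Moreover, $\|Du_p\|=\lambda^{-1}\|\nabla w\|+O(1)$, so $\tau\|Du_p\|\to\|\nabla Q\|/\mu$. This proves (1).

{\bf Step 2. Finite variance.} Let $u$ be any minimal blow-up solution, and choose $t_n\to T$ with $\|Du(t_n)\|\to\infty$. Since $E(u)$ is bounded above, $\|u(t_n)\|_{L^{\alpha+2}}\to\infty$, and hence $\|\nabla|u(t_n)|\|\to\infty$. By Lemma \ref{lem-banica}, $E^0(|u(t_n)|)$ is bounded. Lemma \ref{lem-var} then gives points $a_n$ such that $\|\min(|x-a_n|,r)u(t_n)\|\to0$ for every $r>0$.

For bounded Lipschitz $\theta$, the equation gives $\frac d{dt}\int\theta^2|u|^2=4\int\theta\nabla\theta\cdot\ima(\overline uDu)$, first for compactly supported $\theta$ and then by a cut-off. By Lemma \ref{lem-banica}, $t\mapsto\|\theta u(t)\|$ is Lipschitz with constant $C\|\nabla\theta\|_{L^\infty}$. Thus
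\[
\limsup_{n\to\infty}\|\min(|x-a_n|,r)u(t)\|\le C(T-t),
\]
where $C$ does not depend on $r$. If $(a_n)$ were unbounded, the left-hand side would equal $r\|Q\|$, which is impossible for large $r$. So a subsequence converges to some $x_0$. Letting $r\to\infty$, we obtain
\[
\|(x-x_0)u(t)\|\le C(T-t).
\]
In particular, $u\in L^\infty_{\rm loc}([t_0,T),\Sigma)$. By Lemma \ref{lem-local}, $v(t,x)=u(t,R_{bt}x)$ is a solution of \eqref{eq-v} in $C([t_0,T),\Sigma)$. It satisfies $\|(x-X_0)v(t)\|\lesssim\tau$ with $X_0=R_{-bT}x_0$, and $E^0(v)$ is bounded by \eqref{speed}.

{\bf Step 3. Choice of the frame.} Let $q(t)=M(Q)^{-1}\int x|v|^2$. Then $q(t)\to X_0$, and $\ddot q$ is bounded by \eqref{id-2}. Hence $X_1=\lim_{t\to T}\dot q(t)$ exists. In the frame $(T,X_0,X_1,1)$ we have $q-X=O(\tau^2)$ and $\|(x-X)v\|\lesssim\tau$. It follows that $\|yw\|\lesssim1$, $\int y|w|^2\to0$, and $\|v\nabla\phi\|\lesssim1$. By \eqref{triangle},
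\[
E^0(w)=\lambda^2\Ec_{-\nabla\phi}(v)\lesssim\lambda^2\to0.
\]
Lemma \ref{lem-limit} shows that $|w(s)|^2\rightharpoonup\nu^{-d}Q^2(y/\nu)$ for some $\nu>0$. Passing to the frame $(T,X_0,X_1,\nu)$ multiplies $\lambda$ by $\nu$, leaves $\phi$ unchanged, and replaces $w$ by $\nu^{d/2}w(\nu^2s,\nu y)$. In this frame, the solution is admissible.

{\bf Step 4. Conclusion.} By Proposition \ref{prop-uniq} and Step 1, $u=u_p$ for some $p$. Suppose that $u_p=u_{p'}$. Then the blow-up times agree and $\|Q_p-Q_{p'}\|\to0$. The concentration points agree as well. In the variable $(x-x_0)/\tau$, the normalized modulus of $Q_p$ is the fixed function $\mu^{-d/2}Q((\cdot+\xi)/\mu)$, so $\xi$ and $\mu$ agree. Finally, the phases give $\gamma=\gamma'$.
\end{proof}

\section{Global existence in the opposite time direction}\label{S5}

\begin{proof}[Proof of Theorem \ref{theo-oneside}]
Suppose that the maximal interval of $u_p$ in $\Sigma$ is a bounded interval $(T_1,T_2)$, and let $v$ be the corresponding solution of \eqref{eq-v}. The function $\overline u_p(-t,x)$ solves \eqref{gen} with $-b$ in place of $b$. So the description obtained in Section \ref{S4} applies at both endpoints. Let $r_0$ be the larger of the $x_d$-coordinates of the two blow-up points. Reversing time if necessary, we assume that it is attained at $T_2$. We will show that $v$ vanishes for $x_d>r_0$.

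{\bf Step 1. Exterior bounds.} Let $r>r_0$. Near either endpoint, $\{x_d>r\}$ is contained in $\{|y|\ge cs\}$ for some $c>0$. By \eqref{frame} and \eqref{asym}, $\|v(t)\|_{L^2(x_d>r)}\to0$ at both endpoints, and $\|\nabla v(t)\|_{L^2(x_d>r)}$ is bounded on $(T_1,T_2)$. Since $\lambda^{-d\alpha/2}dt=ds$, \eqref{asym} also shows that
\[
\Omega(r):=\int_{T_1}^{T_2}\|v(t)\|^\alpha_{L^\infty(x_d>r)}\,dt<\infty .
\]
For almost every $t$, $v(t)\in W^{1,4}$ is uniformly continuous and vanishes at infinity. By dominated convergence, $\Omega$ is continuous on $(r_0,\infty)$ and tends to $0$ at infinity.

For $r_0<r<r'$, let $\chi(x_d)\in[0,1]$ be smooth, with $\chi=0$ for $x_d\le r$ and $\chi=1$ for $x_d\ge r'$. Then $\psi=\chi v$ solves
\[
i\partial_t\psi+\Delta\psi-W\psi=G:=-|v|^\alpha\psi+f,\qquad f=2\chi'\partial_dv+\chi''v,
\]
where $f\in L^1L^2$ is supported in $\{r\le x_d\le r'\}$. As $\psi$ vanishes at both endpoints,
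\begin{equation}\label{duhamel}
\psi(t)=-i\int_{T_1}^tU(t,\sigma)G(\sigma)\,d\sigma=i\int_t^{T_2}U(t,\sigma)G(\sigma)\,d\sigma .
\end{equation}
Here $U$ is the linear propagator. Since $W$ does not depend on $x_d$, we have $U(t,\sigma)=e^{i(t-\sigma)\partial_d^2}U'(t,\sigma)$, where $U'$ is unitary and acts only on the other variables. Denote by $k$ the Fourier variable dual to $x_d$. For real $k$ and $\kappa$,
\begin{equation}\label{symbol}
\big|e^{-i(t-\sigma)(k+i\kappa)^2}\big|=e^{2(t-\sigma)\kappa k}.
\end{equation}

{\bf Step 2. Decay faster than any exponential.} Fix $\kappa>0$. The entire function $P(k)=\pi^{-1/2}\int_0^\infty e^{-(k+a)^2}da$ satisfies $P(k)+P(-k)=1$, and $|P(k+i\kappa')|\le e^{\kappa'^2}P(k)$ for real $k,\kappa'$. Apply the Fourier multiplier $P(k)$ to the first formula in \eqref{duhamel} and $P(-k)$ to the second, and add the results. By \eqref{symbol} and the Gaussian decay of $P$ at $+\infty$, the multipliers
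\[
P(k)e^{-i(t-\sigma)k^2}\quad(\sigma\le t),\qquad P(-k)e^{-i(t-\sigma)k^2}\quad(\sigma\ge t)
\]
are holomorphic and bounded in the strip $0\le\ima k\le\kappa$, uniformly for $t,\sigma\in[T_1,T_2]$. They are therefore bounded on $L^2$ and on $L^2(e^{2\kappa x_d}dx)$. Splitting a function along the plane $e^{\kappa x_d}=n$, we see that they are also bounded for the norms $\|\theta_n\cdot\|$, where $\theta_n=\min(e^{\kappa x_d},n)$, uniformly in $n$. Hence
\[
\sup_t\|\theta_n\psi(t)\|\le C_\kappa\Omega(r)\sup_t\|\theta_n\psi(t)\|+C_\kappa e^{\kappa r'}\|f\|_{L^1L^2},
\]
with $C_\kappa$ independent of $r$, $r'$, and $n$. Choose $r$ so large that $C_\kappa\Omega(r)\le\frac12$, and let $n\to\infty$. This shows that $\sup_t\|e^{\kappa x_d}v(t)\|<\infty$ for every $\kappa>0$.

{\bf Step 3. Vanishing in a half-space.} Let now $r>r_0$ be any number with $\Omega(r)<1$, and let $r'>r$. By Step 2, the Fourier transforms in $x_d$ of $\psi$ and $G$ are entire functions of $k$. So both identities \eqref{duhamel} hold at $k+i\kappa$. We use the first one for $k<0$ and the second one for $k>0$. In both cases \eqref{symbol} is at most $1$. The Plancherel theorem and Minkowski's inequality give
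\[
\sup_t\|e^{\kappa x_d}\psi(t)\|\le\|e^{\kappa x_d}G\|_{L^1L^2}\le\Omega(r)\sup_t\|e^{\kappa x_d}\psi(t)\|+e^{\kappa r'}\|f\|_{L^1L^2}.
\]
Thus $\|e^{\kappa(x_d-r')}\psi(t)\|$ is bounded as $\kappa\to\infty$, and $v=0$ for $x_d>r'$. As $r'>r$ is arbitrary, $\Omega(r)=0$.

The continuous function $\Omega$ therefore takes no value in $(0,1)$, and it tends to $0$ at infinity. Hence $\Omega\equiv0$, that is, $v=0$ for $x_d>r_0$. In the frame at $T_2$, this says that $w$ vanishes for $y_d>(X_d(T_2)-X_d(t))/\lambda(t)$. The last quantity has a finite limit, while $|w|\to Q>0$ in $L^2$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-mag}]
Take $d=3$ and $V=0$, and let $S_\mu=u_p$ with $p=(0,0,0,\mu,0)$. By Theorems \ref{theo-class} and \ref{theo-oneside}, $S_\mu$ is defined on $(-\infty,0)$ and has the stated asymptotics. In its frame, $X\equiv0$ and $E(S_\mu)=\lambda^{-2}\Ec_Z(w)$, where $Z(y)=\frac12\lambda\dot\lambda y+\lambda^2A(y)$. We have $\lambda^{-1}\|Zw\|\to\frac\mu2\|yQ\|$ and $\lambda^{-1}e(s)\to0$. Hence \eqref{triangle} gives $E(S_\mu)=\frac{\mu^2}8\|xQ\|^2$, and (1) is proved.

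For a solution $Y$ of the Lorentz equation, $e^{i\gamma}\Gc_Y[S_\mu(\cdot-T)]$ is a minimal blow-up solution. It is asymptotic in $L^2$ to $Q_p$ with $p=(T,Y(T),\dot Y(T),\mu,\gamma+\gamma_0)$, where $\gamma_0$ is the phase in \eqref{galilei} at $(T,Y(T))$. By Theorem \ref{theo-class}, it is equal to $u_p$. Every $p$ arises exactly once in this way. By Proposition \ref{prop-known}, a solution as in (2) satisfies \eqref{def-min}, so (2) follows from Theorem \ref{theo-class}.
\end{proof}

\section{Global solutions with negative energy}\label{S6}

\begin{proof}[Proof of Proposition \ref{prop-neg}]
By a scaling and a reflection, we may assume that $b=2$. Let $(r,\theta,x_3)$ be the cylindrical coordinates and let $n\ge1$ be an integer. By uniqueness, the flow preserves the class of functions $u=f(r,x_3)e^{-in\theta}$. In this class, $\|(r-n/r)u\|\le\|Du\|$. We fix the mass $M=\varepsilon n$, where $\varepsilon>0$ is small and independent of $n$.

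{\bf Step 1. An energy barrier.} Suppose that $u$ is in this class, with $M(u)=M$ and $\|Du\|^2=nM$. For $r\le\sqrt n/2$, we have $n/r-r\ge3n/(4r)$. Hence
\[
\|u/r\|\le\frac4{3n}\|Du\|+\frac2{\sqrt n}\|u\|\le4\sqrt{M/n}.
\]
Apply the inequality $\iint F^2\le(\iint|\nabla F|)^2$ to $F=r^{1/2}|u|^2$ on the half-plane $\{(r,x_3):r>0\}$. With the Cauchy--Schwarz and diamagnetic inequalities, this gives
\[
\|u\|_{L^4}^4\lesssim\|u\|\,\|u/r\|\big(\|Du\|^2+\|u/r\|^2\big)\lesssim M^2\sqrt n .
\]
By H\"older's inequality, $\|u\|_{L^{10/3}}^{10/3}\le M^{1/3}\|u\|_{L^4}^{8/3}\lesssim\varepsilon^{2/3}nM$. We fix $\varepsilon$ so small that this forces $E(u)>0$. By continuity and conservation of energy, a solution in the class with mass $M$, negative energy, and $\|Du_0\|^2<nM$ satisfies $\|Du(t)\|^2<nM$ at all times. It is therefore global and bounded.

{\bf Step 2. The data.} Let $\varphi\ne0$ be smooth and supported in the unit disc of $\R^2$. For a small $\delta>0$, put $\ell=(\delta\sqrt n)^{-1}$ and
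\[
u_0=a\,\varphi\Big(\frac{r-\sqrt n}\ell,\frac{x_3}\ell\Big)e^{-in\theta},
\]
where $a>0$ is chosen so that $M(u_0)=M$. For $n$ large depending on $\delta$, we have $\ell\le\min(1,\sqrt n/2)$, $a^2\simeq\varepsilon\delta^2n^{3/2}$, and $|r-n/r|\lesssim\ell$ on the support of $u_0$. Thus
\[
\|Du_0\|^2\le C\delta^2nM,\qquad\|u_0\|_{L^{10/3}}^{10/3}\simeq a^{4/3}M\simeq\varepsilon^{2/3}\delta^{4/3}nM,
\]
with constants independent of $\delta$ and $n$. We fix $\delta$ small. Then $\|Du_0\|^2<nM$ and $E(u_0)\le-cnM=-c\varepsilon^{-1}M^2$ for all large $n$, and Step 1 applies.
\end{proof}

\end{document}
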